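# Markov Restrictions Identify the Sensitivity Parameters in Trials with Non-Monotone Missing Binary Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee et al. (2021) proved that an $m$th-order Markov model identifies the distribution of $K$ incompletely observed binary outcomes once $K$ sensitivity parameters are specified. We show that these parameters rarely need to be specified. A parameter common to all visits is identified, in closed form, unless the observed data themselves form a Markov chain of order $m$. Visit-specific parameters other than the last are identified for every outcome distribution in the model and almost every missingness mechanism. The latter result uses only the distributions of $2m+1$ consecutive observations; $2m$ do not always suffice even when the parameters are known. The parameter vectors compatible with the data have positive volume exactly when the data split into independent blocks, each spanning at most $m+1$ visits. Finally, we give conditions under which the estimation error per visit does not grow with $K$. For $m\ge5$, we prove that the assumptions of the original theorem alone can require a sample size exponential in $K$.

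## 1. Introduction

Participants in longitudinal trials often miss a visit and later return. One way to analyze such data is the permutation model of Robins (1997), in which missingness may depend on all earlier outcomes and on the data observed later. Scharfstein et al. (2022) added a parameter $\alpha_k$ that lets missingness at visit $k$ depend on the outcome at that visit; see also Sadinle and Reiter (2018). Every $\alpha=(\alpha_1,\dots,\alpha_K)$ fits the observed data equally well, so the analyst varies $\alpha$ in a sensitivity analysis.

To handle many visits, Lee et al. (2021) imposed Markov restrictions of order $m$. Their main theorem identifies the outcome distribution, for a given $\alpha$, from the distributions of $2m+2$ consecutive observations. They noted that the restrictions have testable implications (see also Nabi and Bhattacharya, 2023), but regarded $\alpha$ as impossible to determine.

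It is known that dimension-reducing assumptions can carry information about selection parameters (Scharfstein, Rotnitzky and Robins, 1999). The usual route is a *shadow variable*, which is associated with an outcome but excluded from its missingness model (d'Haultfœuille, 2010; Miao and Tchetgen Tchetgen, 2016). Longitudinal and multivariate results of this kind include those of Ma, Geng and Hu (2003), Li et al. (2023), Wang, Liu and Luo (2026) and Díaz (2026). They rest on exclusions that the present model does not make. For example, Li et al. exclude the other outcomes from each missingness model. The graphs identified by Wang et al. link a response indicator to the previous outcome or to the previous indicator, but not to both.

In this paper, we remove the hypothesis that $\alpha$ is known from the theorem of Lee et al. We borrow the shadow variable idea and their conditional independence lemmas. Distant future observations serve as shadow variables, and the Markov property of the outcomes takes over near the end of the study.

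Section 2 fixes notation and Section 3 states the model. Section 4 contains the identification results. Section 5 gives upper and lower bounds for estimation, and Section 6 is a discussion. Proofs are in the Appendix.

## 2. Notation

Fix $m\ge1$ and $K\ge2m+2$. At visit $k$, let $Y_k\in\{0,1\}$ be the outcome and $R_k$ the indicator that it is observed. Put $O_k=Y_k$ if $R_k=1$ and $O_k={?}$ otherwise. Subscripts such as $i{:}j$ and $<k$ denote subvectors, with indices outside $1,\dots,K$ dropped. Define
$$X_k=Y_{k-m:k-1},\qquad V_k=O_{k+1:k+m},\qquad W_k=O_{>k+m},\qquad S_k=(X_{k+1},V_k).$$

The *full law* is the law of $(Y,R)$, and the *observed law* $p$ is that of $O$. A *window of length $L$* is the joint law of $L$ consecutive $O_k$. We write $f$ for mass functions and $\psi=\sum_kE[Y_k]$. For a probability $\theta$, we write $\theta(1)=\theta$ and $\theta(0)=1-\theta$.

All full laws are assumed strictly positive. In the model of Lee et al., this is equivalent to their positivity condition.

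## 3. Markov-Restricted Sensitivity Analysis Model

The model $\mathcal M(\alpha)$ of Lee et al. consists of the full laws such that, for every $k$,
$$f(Y_k\mid Y_{<k})=f(Y_k\mid X_k),\tag{1}$$
$$P(R_k=1\mid Y,O_{>k})=\pi_k(X_k,Y_k,V_k),\tag{2}$$
$$\operatorname{logit}(1-\pi_k)=h_k(X_k,V_k)+\alpha_kY_k.\tag{3}$$
Here $h=(h_1,\dots,h_K)$ is an arbitrary collection of real tables.

We also use two larger models. The model $\mathcal M$ imposes only (1) and (2). The model $\mathcal L(\alpha)$ drops (1) and replaces $X_k$ by $Y_{<k}$ in (2) and (3). It thus restricts only how far ahead the missingness mechanism looks.

For a positive vector $a=(a_0,a_1,a_?)$ and $t\in\mathbb R$, define
$$\omega=\frac{a_?}{a_0+e^ta_1},\qquad(\mathcal T_ta)_y=a_y(1+e^{ty}\omega),\quad y=0,1.\tag{4}$$
This operation preserves total mass. As $t$ runs over $\mathbb R$, $(\mathcal T_ta)_1$ increases strictly from $a_1$ to $a_1+a_?$. At visit $k$ we apply it to the $O_k$ coordinate of a table, holding the other coordinates fixed, and call the new coordinate $Y_k$.

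The first lemma restates the saturation result of Robins (1997) and Scharfstein et al. (2022).

**Lemma 1.** *For every positive $p$ and every $\alpha$, exactly one full law $F^\alpha$ has observed law $p$ and satisfies*
$$\operatorname{logit}P(R_k=0\mid Y,O_{>k})=h_k(Y_{<k},O_{>k})+\alpha_kY_k$$
*for some functions $h_k$. Under $F^\alpha$, the law $P_k$ of $(Y_{\le k},O_{>k})$ is given by $P_0=p$ and $P_k=\mathcal T_{\alpha_k}P_{k-1}$, and $e^{h_k}$ is the corresponding $\omega$.*

The set of parameters compatible with $p$ is therefore
$$\mathcal A(p)=\{\alpha\in\mathbb R^K:F^\alpha\in\mathcal M(\alpha)\}.$$

## 4. Identification

We begin with a slightly stronger form of Lemmas 1 and 2 of Lee et al.

**Lemma 2.** *(a) In $\mathcal L(\alpha)$ and in $\mathcal M$, $R_{\le k}\perp W_k\mid Y_{\le k},V_k$.*

*(b) In $\mathcal M$, $Y_{\le k-m}\perp O_{>k}\mid X_{k+1}$ and $(Y_{\le k-m},R_{\le k})\perp W_k\mid S_k$.*

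For a binary vector $x$, define the observable conditional laws
$$Q_k(\cdot\mid x,o)=f(O_{k+m}\mid O_{k-m:k-1}=x,\ O_{k:k+m-1}=o),$$
$$r_{k,o}(x,v)=f(O_{k+m+1}\mid O_{k-m:k-1}=x,\ O_k=o,\ V_k=v).$$
We take $Q_k=1$ for $k>K-m$, and use $r_{k,o}$ only for $k\le K-m-1$. Let $\gamma_k(x,v)=P(Y_k=1\mid X_k=x,R_k=0,V_k=v)$.

**Lemma 3.** *In $\mathcal M$,*
$$f(X_k,O_k,V_k)=f(S_{k-1})\,Q_k(O_{k+m}\mid S_{k-1}),\tag{5}$$
$$r_{k,?}=(1-\gamma_k)\,r_{k,0}+\gamma_k\,r_{k,1}.\tag{6}$$
*In $\mathcal M(\alpha)$, moreover,*
$$f(X_k,Y_k,V_k)=\mathcal T_{\alpha_k}f(X_k,O_k,V_k).\tag{7}$$

### 4.1 A common parameter

The data analysis of Lee et al. takes all $\alpha_k$ equal. In this case there is an exact criterion, and it needs no assumption on the outcome distribution.

**Theorem 1.** *In the model $\bigcup_t\mathcal L(t,\dots,t)$, the parameter $t$ and the full law are identified at $p$ if and only if $p$ is not a Markov chain of order $m$.*

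*When it is not, let $k$ be the first visit at which $O_k\perp W_k\mid V_k$ fails. Write $\rho_o=P(W_k=w\mid O_k=o,V_k=v)$. There is a pair $(v,w)$ with $\rho_0\ne\rho_1$, and for every such pair*
$$e^t=\frac{\rho_?-\rho_0}{\rho_1-\rho_?}\cdot\frac{P(O_k=0,V_k=v)}{P(O_k=1,V_k=v)}.\tag{8}$$

Markov chains here may be time-inhomogeneous. Since $\mathcal M(\alpha)\subset\mathcal L(\alpha)$, the sufficiency statement and (8) apply to the model of Lee et al. Serial dependence of the outcomes cannot replace the condition on $p$; Appendix A.3 gives a counterexample.

### 4.2 Visit-specific parameters

**Theorem 2.**

*(a) For every given $\alpha$, the windows of length $2m+1$ determine the full law in $\mathcal M(\alpha)$. For every $\alpha$, there are two laws in $\mathcal M(\alpha)$ with the same windows of length $2m$ and different $f(Y)$.*

*(b) Fix any positive outcome law satisfying (1) and any $\alpha$. For Lebesgue-almost every $h$, every law in $\bigcup_{\alpha'}\mathcal M(\alpha')$ with the same windows of length $2m+1$ has $\alpha'_{<K}=\alpha_{<K}$ and the same $f(Y_{<K})$.*

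*(c) The parameter $\alpha_K$ is never identified. For $h$ as in (b), $\mathcal A(p)=\{\alpha_{<K}\}\times\mathbb R$, and the sharp identified set for $\psi$ is the open interval*
$$\sum_{k<K}E[Y_k]+\big(P(O_K=1),\ P(O_K=1)+P(R_K=0)\big).$$

The interval has length less than one, however large $K$ is. Part (b) holds even for independent outcomes.

A sensitivity analysis ordinarily varies $\alpha$ over a region. The next theorem describes all observed laws for which this can be done within the model.

**Theorem 3.** *For a positive $p$, the following are equivalent.*

*(a) $\mathcal A(p)$ has positive Lebesgue measure in $\mathbb R^K$.*

*(b) $\mathcal A(p)=\mathbb R^K$.*

*(c) The visits can be partitioned into blocks, each contained in $m+1$ consecutive visits, whose observed subvectors are mutually independent.*

The blocks may interleave.

## 5. Inference

Identification proceeds recursively, so estimation errors may accumulate across visits. Call a law in $\mathcal M$ *$\epsilon$-positive* if all $f(Y_k\mid X_k)$ and all $\pi_k$ lie in $[\epsilon,1-\epsilon]$. Call it *$\kappa$-separated* if
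$$\|r_{k,1}(x,v)-r_{k,0}(x,v)\|_2\ge\kappa\quad\text{for all }x,\ v\text{ and }k\le K-m-1.$$

Both conditions can hold uniformly in $K$. For example, take independent fair outcomes. For $2\le k\le K-m$, let $\pi_k=2/3$ if $Y_{k-1}=R_{k+m}$ and $\pi_k=1/3$ otherwise; at other visits let $\pi_k=1/2$. The odds of "?" under $r_{k,0}$ and $r_{k,1}$ then differ by a factor of four.

For $k\le K-m-1$, define a transition matrix $H_k$ from $S_{k-1}$ to $S_k$ as follows. Draw $O_{k+m}$ from $Q_k$. Set $Y_k=O_k$ if $O_k\ne{?}$, and otherwise draw $Y_k$ with mean $\gamma_k(X_k,V_k)$. Retain the coordinates of $S_k$. By (5),
$$f(S_k)=f(S_0)H_1\cdots H_k.\tag{9}$$

Given $n$ independent copies of $O$, estimate $f(S_0)$, $Q_k$ and $r_{k,o}$ by sample proportions, using any distribution when a conditioning cell is empty. Estimate $\gamma_k(x,v)$ by least squares in (6) over $[0,1]$. Substituting in (9) gives an estimator $\hat\psi_k$ of $E[Y_k]$. It requires neither $\alpha$ nor assumption (3).

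**Theorem 4.**

*(a) For every $\epsilon$-positive, $\kappa$-separated law in $\mathcal M$ and every $k\le K-m-1$,*
$$E\big|\hat\psi_k-E[Y_k]\big|\le\frac{C(m,\epsilon)}{\kappa\sqrt n}.$$

*(b) Let $m=1$ and $\epsilon>0$. There are estimators $\tilde\psi_k$ such that $E|\tilde\psi_k-E[Y_k]|\le C(\epsilon)/\sqrt n$ for every $\epsilon$-positive law in $\mathcal M(0)$ and every $k\le K$.*

*The constants do not depend on $K$, and both procedures take time linear in $K$.*

One might expect (b) to hold for every order, since $\mathcal M(0)$ is identified and has $O(K)$ parameters for fixed $m$. It does not.

**Theorem 5.** *There are absolute constants $\epsilon,c,C>0$ with the following property. For all $m\ge5$ and $K\ge2m+2$, the model $\mathcal M(0)$ contains two $\epsilon$-positive laws with*
$$|\psi-\psi'|\ge c,\qquad\|p-p'\|_{\rm TV}\le C\,(1.1)^{-(K-m)/2}.$$
*Their outcome means differ at a single visit $k\le K-m-1$. If $n\le(1.1)^{(K-m)/2}/(2C)$, every estimator of $\psi$ has mean absolute error at least $c/4$ under one of the two laws.*

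## 6. Discussion

The Markov restrictions change the role of the sensitivity parameters. Lee et al. analyzed the CTN-0044 trial with $m=1$ and a common parameter in $[-3,3]$. By Theorem 1, at most one of these values is compatible with the population law in each arm, unless the observed sequence in that arm is a first-order Markov chain. We have not reanalyzed those data.

Identification of $\alpha$ depends on the Markov restrictions being true. An analyst who regards them as a computational approximation should read Theorems 1–3 as a caution: varying $\alpha$ then also varies the fit to the observed data.

Two questions remain. Theorems 2 and 3 describe $\mathcal A(p)$ in the generic case and in the case of positive volume, but do not classify the intermediate cases. Also, we do not know whether Theorem 4(b) extends to $m=2,3,4$.

## Appendix

### A.1 Proofs of the lemmas

*Lemma 1.* Under a law of the stated form, put $a_o=P_{k-1}(y_{<k},o,o_{>k})$. Then
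$$P_k(y_{<k},y,o_{>k})=a_y(1+e^{h_k+\alpha_ky}),\qquad a_?=\sum_ya_ye^{h_k+\alpha_ky}.$$
Hence $e^{h_k}=\omega$ and $P_k=\mathcal T_{\alpha_k}P_{k-1}$, which proves uniqueness.

Conversely, define $P_k$ and $h_k$ by these formulas. Draw $Y$ from $P_K$, and then draw $R_K,\dots,R_1$ using $h_K,\dots,h_1$. The displayed identities show by downward induction that $(Y_{\le k},O_{>k})$ has law $P_k$. ∎

*Lemma 2.* Given $(Y,O_{>k})$, the probability of a pattern $R_{\le k}$ is a product of the first $k$ response factors. These involve only the pattern, $Y_{\le k}$ and $V_k$. This proves (a).

In $\mathcal M$, $f(Y_{>k},R_{>k}\mid Y_{\le k})$ is the product of the outcome and response factors with index above $k$. These involve $Y_{\le k}$ only through $X_{k+1}$, which gives the first part of (b). Consequently,
$$f(W_k\mid Y_{\le k},R_{\le k},V_k)=f(W_k\mid Y_{\le k},V_k)=f(W_k\mid S_k).\qquad∎$$

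*Lemma 3.* Lemma 2(b) at $k-1$ gives $R_{<k}\perp W_{k-1}\mid S_{k-1}$. This proves (5), and also shows that
$$r_{k,o}(x,v)=f(O_{k+m+1}\mid X_k=x,O_k=o,V_k=v).$$
By Lemma 2(b) at $k$, $f(O_{k+m+1}\mid X_k,Y_k,R_k,V_k)=f(O_{k+m+1}\mid S_k)$. Averaging over $Y_k$ when $R_k=0$ gives (6). The calculation in Lemma 1, applied to the table of $(X_k,O_k,V_k)$, gives (7). ∎

### A.2 Proof of Theorem 1

The Markov property is invariant under time reversal. Thus $p$ is Markov of order $m$ exactly when $O_j\perp W_j\mid V_j$ for every $j$.

Suppose this first fails at $k$. Then $p(O_{<k}\mid O_{\ge k})=\prod_{j<k}p(O_j\mid V_j)$ does not involve $W_k$. For every binary $x$, Lemma 2(a) at $k-1$ therefore gives
$$P(W_k=w\mid Y_{<k}=x,O_k=o,V_k=v)=P(W_k=w\mid O_{<k}=x,O_k=o,V_k=v)=\rho_o.$$
By Lemma 2(a) at $k$,
$$\rho_?=(1-\gamma)\rho_0+\gamma\rho_1,\qquad\gamma=P(Y_k=1\mid Y_{<k}=x,R_k=0,V_k=v).$$
If $\rho_0=\rho_1$ for every $(v,w)$, then $O_k\perp W_k\mid V_k$, a contradiction.

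Choose a pair with $\rho_0\ne\rho_1$. Then $\gamma/(1-\gamma)=(\rho_?-\rho_0)/(\rho_1-\rho_?)$, whatever the value of $x$. The logistic form of the mechanism gives
$$\frac{\gamma}{1-\gamma}\,P(Y_{<k}=x,O_k=0,V_k=v)=e^t\,P(Y_{<k}=x,O_k=1,V_k=v).$$
Summing over $x$ proves (8). Lemma 1 then identifies the full law.

Suppose instead that $p$ is Markov of order $m$, and take any $\alpha$. We show by induction that $P_k/p(O_{>k})$ does not involve $W_k$. This is trivial for $k=0$. If it holds at $k-1$, then
$$\frac{P_{k-1}}{p(O_{>k})}=\frac{P_{k-1}}{p(O_{\ge k})}\,p(O_k\mid V_k)$$
does not involve $W_k$. By (4), neither do $\omega$ and $P_k/p(O_{>k})$. Hence $F^\alpha\in\mathcal L(\alpha)$ for every $\alpha$. Since $E[Y_1]$ is strictly increasing in $\alpha_1$, neither $t$ nor the full law is identified. ∎

### A.3 Example: dependent outcomes do not suffice

Let $m=1$, $t\ne0$ and $g=\operatorname{expit}(t)$. Choose $\mu_0\ne\mu_1$ in $(0,1)$ and put $\mu_?=(1-g)\mu_0+g\mu_1$. Working backwards from $O_{K+1}={?}$, let $O_k$ be missing with probability $\mu_{O_{k+1}}$ and a fair bit otherwise. This law arises in $\mathcal M(0)$ from independent fair outcomes.

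Now take all $\alpha_k=t$ and put $\theta_o=\frac12+(g-\frac12)\mu_o$. Since $\theta_?=(1-g)\theta_0+g\theta_1$, induction in Lemma 1 gives, with $v=o_{k+1}$,
$$\omega=\frac{2\mu_v}{(1-\mu_v)(1+e^t)},\qquad P_k=p(o_{>k})\,\theta_v(y_k)\prod_{j<k}\theta_{y_{j+1}}(y_j).$$
So the same observed law arises in $\mathcal M(t,\dots,t)$, with every pair of successive outcomes dependent.

### A.4 Proof of Theorem 2

*Part (a), sufficiency.* Start from $f(S_0)=f(O_{1:m})$. Apply (5) and (7), and sum out $Y_{k-m}$ if $k>m$, to obtain $f(S_k)$. Each $Q_k$ uses at most $2m+1$ consecutive visits. The tables in (5) and (7) determine $f(Y_k\mid X_k)$ and $\pi_k$.

*Part (a), necessity.* Use the visits $1$, $j=m+1$ and $l=2m+1$. Make each other pair $(Y_k,R_k)$ independent of everything else, with a fixed law satisfying (3). Put $U=Y_1$ and $B=R_l$, and let $R_1$ depend only on $U$, through a fixed mechanism satisfying (3).

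We will choose a law of $(U,Y_j,B)$ with $U\perp B\mid Y_j$, and a mechanism for $R_j$ given these three variables. Draw $Y_l$ from $B$ alone, with mean $1/2$ if $B=1$ and $\operatorname{expit}(\alpha_l)$ if $B=0$. By Bayes' rule, the resulting law is in $\mathcal M(\alpha)$ provided the mechanism for $R_j$ satisfies (3).

No window of length $2m$ contains both $1$ and $l$. It therefore suffices to find two choices with different $f(U,Y_j)$ but the same laws of $(U,O_j)$ and of $(O_j,B)$.

If $\alpha_j=0$, code the three bits as $u,y,b\in\{-1,1\}$ and take
$$f(u,y,b)=\tfrac18(1+\rho uy)(1+\rho yb),\qquad\pi_j=q(1+\tau ub).$$
Then $P(u,y,R_j=1)=\frac q4(1+\rho uy)(1+\tau\rho uy)$, and likewise with $b$ in place of $u$. The choices $(\rho,\tau,q)=(\frac12,\frac12,\frac49)$ and $(\frac23,0,\frac12)$ both give $\frac18(1+\frac23uy)$. The cells with $O_j={?}$ agree by subtraction, whereas $f(U,Y_j)$ differs.

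If $\alpha_j\ne0$, put $\beta=e^{\alpha_j}$. In the first law, let $U,Y_j,B$ be independent and fair. Let the odds of $R_j=0$ be $\beta^{Y_j}\Omega$, where $\Omega=2$ if $U=B$ and $\Omega=1$ otherwise. Then $O_j$ is independent of $U$, and also of $B$.

In the second law, keep the laws of $(U,B)$ and of $O_j$, but make $(Y_j,R_j)$ independent of $(U,B)$ with missingness odds ratio $\beta$. Lemma 1 for a single visit shows that this is possible. If $Y_j$ were still fair, $(Y_j,R_j)$ would have the same law in both cases. But in the first law, the marginal odds of missingness given $Y_j=y$ are $\beta^y$ times a weighted mean of $2$ and $1$, with weight ratio $(1+\beta^y)/(1+2\beta^y)$. This ratio depends on $y$, so the marginal odds ratio is not $\beta$. Hence $E[Y_j]$ differs.

*Part (b).* The exceptional sets below are semialgebraic in the entries of $e^h$, hence measurable. By Fubini's theorem, such a set is null if almost every line parallel to one coordinate axis meets it in finitely many points. We also use the fact that the law of $(Y_{\le k},O_{>k})$ does not involve $h_k$.

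Consider a competing law in $\mathcal M(\alpha')$ with the same windows. Suppose inductively that $\alpha'_{<k}=\alpha_{<k}$, where $k<K$. By the recursion in (a), the two laws share $f(X_k,O_k,V_k)$. We show that $\alpha'_k=\alpha_k$.

*Case $k\le m$.* Fix $(x,v)$, and consider the six probabilities
$$P(X_k=x,\ Y_k=y,\ V_k=v,\ O_{k+m+1}=o).$$
Each involves exactly one entry of $h_{k+1}$, through the response factor at visit $k+1$, and is strictly monotone in that entry. The six entries are distinct. Varying the entry for $(y,o)=(1,?)$ changes $r_{k,1}(x,v)$ injectively and leaves $r_{k,0}(x,v)$ fixed. Thus $r_{k,0}(x,v)\ne r_{k,1}(x,v)$ for almost every $h$.

These conditional laws use only the first $k+m+1\le2m+1$ visits. By (6), the two laws share $\gamma_k(x,v)$. Finally,
$$\alpha_k=\operatorname{logit}\gamma_k(x,v)-\operatorname{logit}P(Y_k=1\mid X_k=x,R_k=1,V_k=v),$$
so $\alpha'_k=\alpha_k$.

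*Case $m<k<K$.* Fix a value $c$ of $Y_{k-m+1:k-1}$ and three distinct values $v_1,v_2,v_3$ of $V_k$. Let $M_t(u,v)$ be the entry of $\mathcal T_tf(X_k,O_k,V_k)$ at $X_k=(u,c)$, $Y_k=1$, $V_k=v$. By (7) and Lemma 2(b), $\alpha'_k$ is a common root of
$$D_i(t)=M_t(0,v_1)M_t(1,v_i)-M_t(1,v_1)M_t(0,v_i),\qquad i=2,3.$$

The table $f(X_k,Y_k,V_k)$ does not involve $h_k$. Therefore $M_t(u,v)$ involves $h_k$ only through $\omega=\exp h_k((u,c),v)$, and is a rational function of $\omega$. For $t\ne\alpha_k$, it differs from the constant $M_{\alpha_k}(u,v)$ for every $\omega>0$, but tends to that constant as $\omega\to0$. It is thus nonconstant, and takes each value finitely often.

It follows that $D_2(\alpha_k+1)\ne0$ for almost every $h$. In that case $D_2$, which is rational in $e^t$, has finitely many roots. These roots do not depend on the entry $h_k((1,c),v_3)$. Each root other than $\alpha_k$ is a root of $D_3$ for only finitely many values of that entry. So $\alpha_k$ is the only common root for almost every $h$.

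This completes the induction, and the recursion in (a) gives $f(Y_{<K})$.

*Part (c).* Changing $\alpha_K$ leaves $P_0,\dots,P_{K-1}$ and $h_1,\dots,h_{K-1}$ unchanged. Lemma 2(b) gives $P_{K-1}=f(Y_{<K})f(O_K\mid X_K)$. Hence the new $h_K$ and $f(Y_K\mid Y_{<K})$ depend on the past only through $X_K$, and the new law remains in the model. By (4), $E[Y_K]$ ranges over $\big(P(O_K=1),\,P(O_K=1)+P(R_K=0)\big)$. ∎

### A.5 Proof of Theorem 3

Membership in $\mathcal A(p)$ is defined by finitely many equations between real-analytic functions on $\mathbb R^K$. Such equations hold everywhere if they hold on a set of positive measure. Thus (a) and (b) are equivalent.

If $p$ is a product over blocks, uniqueness in Lemma 1 shows that $F^\alpha$ is the product of the corresponding block laws. Hence (c) implies (b).

Assume (b), and choose a partition into independent blocks that cannot be refined. Suppose some block has first and last visits more than $m$ apart. Restrict attention to that block and relabel its visits $1,\dots,d$. Lemma 2(b), applied just before its last visit, gives
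$$Y_1\perp O_d\mid Y_{2:d-1}\quad\text{under every }F^\alpha.$$
We will show that the block splits, which is a contradiction.

**Claim.** For $k=d-1,\dots,1$ and each value $c$ of $Y_{2:k}$, there is a set $B$ with $d\in B\subseteq\{k+1,\dots,d\}$ such that, for every $\alpha$,
$$O_B\perp\big(Y_1,O_{\{k+1,\dots,d\}\setminus B}\big)\mid Y_{2:k}=c.$$

The claim holds for $k=d-1$. Suppose it holds at some $k\ge2$. Fix a value $c$ of $Y_{2:k-1}$, and let $B_0,B_1$ be the sets for $(c,0)$ and $(c,1)$. Group the variables as
$$v=O_{B_0\cap B_1},\qquad z_0=O_{B_0\setminus B_1},\qquad z_1=O_{B_1\setminus B_0},$$
and let $u$ consist of $Y_1$ and the remaining coordinates of $O_{>k}$. Fix $\alpha_{<k}$. Let $a_o(u,z_0,z_1,v)$ be the entry of $P_{k-1}$ at $Y_{2:k-1}=c$ and $O_k=o$.

For every $\beta=e^{\alpha_k}$, the table $a_y(1+\beta^y\omega)$ is a function of $(z_y,v)$ times a function of $(z_{1-y},u)$. Letting $\beta\to\infty$ for $y=0$, and $\beta\to0$ for $y=1$, shows that $a_y$ factors in the same way. Dividing, we obtain
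$$1+\omega=\phi_0(z_0,v)\chi_0(z_1,u),\qquad1+\beta\omega=\phi_1(z_1,v)\chi_1(z_0,u).\tag{10}$$

Fix $\beta\ne1$ and one pair $(z_0^*,z_1^*)$, and view $\omega$ as a matrix indexed by $(u,v)$. For any $2\times2$ submatrix, the determinant of the matrix with entries $1+s\omega_{ij}$ is
$$s(\omega_{11}+\omega_{22}-\omega_{12}-\omega_{21})+s^2(\omega_{11}\omega_{22}-\omega_{12}\omega_{21}).$$
By (10), it vanishes at $s=1$ and $s=\beta$, so both coefficients vanish. The first gives $\omega=g(u)+g'(v)$. The second then gives $\{g(u_1)-g(u_2)\}\{g'(v_1)-g'(v_2)\}=0$ for all arguments. Thus, at $(z_0^*,z_1^*)$, $\omega$ is free of $u$ or free of $v$.

Suppose it is free of $v$. The first factorization in (10) extends this property to $(z_0^*,z_1)$ for every $z_1$. The second then extends it to every $(z_0,z_1)$. The case of $u$ is symmetric.

The same alternative must occur for two distinct values of $\beta$. Since $1/\omega=a_0/a_?+\beta a_1/a_?$, the ratios $a_0:a_1:a_?$ are everywhere free of $v$ or everywhere free of $u$.

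In the first case, the conditional law of $v$ given $(u,z_0,z_1,O_k)$ does not depend on $O_k$. Computed from $a_0$, it depends only on $z_0$. Computed from $a_1$, it depends only on $z_1$. It is therefore constant, and $B=B_0\cap B_1$ works. In the second case, $u$ is likewise independent of the other variables, and $B=B_0\cup B_1\cup\{k\}$ works.

One of these two sets works for a set of $\alpha_{<k}$ of positive measure, and hence for every $\alpha$ by analyticity. This proves the claim.

At $k=1$, the claim says that $(\mathcal T_{\alpha_1}a)_y$, as a function of $o_B$, is proportional to $p(o_B)$. Taking limits in $\alpha_1$ gives the same for $a_0$ and $a_1$. Summing over $y$ gives it for $a_0+a_1+a_?$, and hence for $a_?$. So $O_B$ is independent of the rest of the block, which includes $O_1$. This is the required contradiction. ∎

### A.6 Proof of Theorem 4

Generate the variables in the order $Y_1,\dots,Y_K,R_K,\dots,R_1$. Each takes either value with conditional probability at least $\epsilon$. Hence every cell of a window of length $2m+2$ has probability at least $\eta=\epsilon^{4m+4}$.

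*Part (a).* For events $A$ and $B$,
$$|\hat P(A\mid B)-P(A\mid B)|\le\frac{|\hat P(A\cap B)-P(A\cap B)|+|\hat P(B)-P(B)|}{P(B)},$$
even when $\hat P(B)=0$. So each estimated $Q_k$ and $r_{k,o}$ has mean error at most $C/\sqrt n$. Throughout, $C$ depends only on $m$ and $\epsilon$.

Fix $(k,x,v)$ and put $\Delta=\max_o\|\hat r_o-r_o\|_2$. The empirical and population residuals in (6) differ by at most $2\Delta$ at every candidate value in $[0,1]$. The definition of $\hat\gamma$ therefore gives
$$\kappa|\hat\gamma-\gamma|\le\|r_?-(1-\hat\gamma)r_0-\hat\gamma r_1\|_2\le4\Delta.$$
Thus the largest $\ell^1$ error in a row of $\hat H_k$ has mean at most $C/(\kappa\sqrt n)$.

From any state, $2m$ successive draws equal to $0$ lead to the all-zero state, and they have probability at least $\eta^{2m}$. By Doeblin's argument, a product of $2m$ consecutive matrices $H_j$ contracts the $\ell^1$ norm of zero-sum vectors by the factor $1-\eta^{2m}$. With $\nu_k=f(S_k)$,
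$$\hat\nu_k-\nu_k=(\hat\nu_0-\nu_0)H_1\cdots H_k+\sum_{j=1}^k\hat\nu_{j-1}(\hat H_j-H_j)H_{j+1}\cdots H_k.$$
Taking expected norms and summing the geometric series proves (a).

*Part (b).* Set $O_{K+1}={?}$ and $s_k=\operatorname{logit}P(Y_k=1\mid O_{k+1}={?})$. Let $D$ be an event that specifies $O_{k+1}$ and possibly $O_{k+2}$. Then $\operatorname{logit}P(Y_k=1\mid D)=s_k+\ell_k(D)$, where
$$\ell_k(D)=\log\frac{P(D\mid Y_k=1)\,P(O_{k+1}={?}\mid Y_k=0)}{P(D\mid Y_k=0)\,P(O_{k+1}={?}\mid Y_k=1)}.$$

Up to a factor depending only on $y$, $P(D\mid O_{k-1}=0,O_k=y)$ equals $P(D\mid Y_k=y)\pi_k$. Here $\pi_k$ does not depend on $y$, because $\alpha_k=0$. We may therefore replace $\{Y_k=y\}$ by $\{O_{k-1}=0,O_k=y\}$ in $\ell_k$, omitting $O_0$ when $k=1$. So $\ell_k$ is a smooth function of a window of length four. The same is true of $s_1=\log\{P(O_1=1,O_2={?})/P(O_1=0,O_2={?})\}$.

For $k\ge2$, put
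$$b_o=P(O_k=o\mid O_{k+1}={?}),\qquad l_o=\ell_{k-1}(O_k=o,O_{k+1}={?}),\qquad\theta_o=\operatorname{expit}(s+l_o).$$
Apply $\mathcal T_0$ to the table $b_o\theta_o(u)$, obtaining a law $J$ of two bits $(U,Z)$. Define $G_k(s)=\operatorname{logit}E_J[Z]$. By (7), $s_k=G_k(s_{k-1})$. We show that $G_k$ is a contraction for any positive $b$ and any $l$.

Write $J(u,z)\propto\exp(Au+Bz+\lambda uz)$, and let primes denote derivatives in $s$. Then $\lambda=l_1-l_0$ and $B=\log[b_1(1-\theta_1)/\{b_0(1-\theta_0)\}]$, so $B'=-(\theta_1-\theta_0)$. Also,
$$(EU)'=\sum_ob_o\theta_o(1-\theta_o)=\zeta\operatorname{Var}U$$
for some $\zeta\in[0,1]$, by the law of total variance. Differentiating the exponential family gives
$$(EU)'=A'\operatorname{Var}U+B'\operatorname{Cov}(U,Z),\qquad(EZ)'=A'\operatorname{Cov}(U,Z)+B'\operatorname{Var}Z.$$
Eliminating $A'$, we find
$$G_k'=\zeta\{E(U\mid Z=1)-E(U\mid Z=0)\}-\{1-\operatorname{Corr}(U,Z)^2\}(\theta_1-\theta_0).$$
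Each of $E(U\mid Z=1)-E(U\mid Z=0)$ and $\theta_1-\theta_0$ is a difference of two probabilities whose logits differ by $\lambda$. Both therefore lie between $0$ and $\tanh(\lambda/4)$, and so $|G_k'|\le\tanh(|\lambda|/4)$.

Estimate each window of length four by raising its empirical cells to at least $\eta$ and renormalizing. Then run $\hat s_k=\hat G_k(\hat s_{k-1})$. The true $s_k$, and the true and estimated $l_o$ and $\log b_o$, are bounded in terms of $\epsilon$. Hence, for some $\tau(\epsilon)<1$,
$$E|\hat s_k-s_k|\le\tau E|\hat s_{k-1}-s_{k-1}|+E|\hat G_k(s_{k-1})-G_k(s_{k-1})|\le\tau E|\hat s_{k-1}-s_{k-1}|+C/\sqrt n.$$
So $E|\hat s_k-s_k|\le C/\sqrt n$ uniformly in $k$. To obtain $\tilde\psi_k$, substitute the estimates in
$$E[Y_k]=\sum_oP(O_{k+1}=o)\operatorname{expit}\{s_k+\ell_k(O_{k+1}=o)\}$$
for $k<K$, and in $E[Y_K]=\operatorname{expit}(s_K)$. ∎

### A.7 Proof of Theorem 5

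We first find an unstable imputation recursion. We then embed it in $\mathcal M(0)$ by masking each outcome with a later response indicator, as in a one-time pad. Saki and Faghihi (2026) use parity masks for a different purpose, to prove non-identification.

*Step 1: an unstable recursion.* Let $b(o\mid v)$ be a positive transition matrix on $\{0,1,?\}$, written as $b(?\mid v)=\mu_v$ and $b(1\mid v)=(1-\mu_v)q_v$. For $\theta=(\theta_0,\theta_1,\theta_?)\in(0,1)^3$, let $J_\theta(u,y\mid v)$ be the result of applying $\mathcal T_0$ to $\theta_o(u)b(o\mid v)$. Define
$$\Phi(\theta)_v=\sum_uJ_\theta(u,1\mid v)=(1-\mu_v)q_v+\mu_v\sum_u\theta_?(u)\frac{q_v\theta_1(u)}{q_v\theta_1(u)+(1-q_v)\theta_0(u)}.$$

For small $\eta>0$, take
$$(\mu_0,\mu_1,\mu_?)=(\eta,\,1-\eta,\,1-\eta),\qquad(q_0,q_1,q_?)=(\eta,\,9\eta/5,\,1/4).$$
In the coordinates $(s_0,s_1,z)=(\theta_0/\eta,\theta_1/\eta,\theta_?)$, the map extends smoothly to $\eta=0$, where it is
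$$(s_0,s_1,z)\mapsto\Big(1,\ \frac95\Big(\frac{zs_1}{s_0}+1-z\Big),\ \frac{zs_1}{s_1+3s_0}+\frac{1-z}4\Big).$$
This map fixes $(1,9,\frac12)$. Its Jacobian there has a zero first row and lower right block
$$\begin{pmatrix}9/10&72/5\\1/96&1/2\end{pmatrix}.$$
The eigenvalues are $0$ and $(7\pm\sqrt{19})/10$, and none equals $1$. By the implicit function theorem, we can fix $\eta>0$ such that $\Phi$ has a fixed point $\theta^*\in(0,1)^3$ with three distinct real eigenvalues. The first exceeds $1.12$, and the other two have modulus below $1/2$.

Use eigenvector coordinates $\xi$ centered at $\theta^*$, with the maximum norm. Choose $\delta>0$ so that the ball $\|\xi\|\le\delta$ lies in $(0,1)^3$ and the nonlinear remainder of $\Phi$ on it is at most $0.02\|\xi\|$. If $|\xi_1|=\|\xi\|\le\delta$, the image $\xi'$ then satisfies $|\xi'_1|=\|\xi'\|\ge1.1\|\xi\|$.

Let $N=\lfloor(K-m-2)/2\rfloor$, and let $\tilde\theta$ be the point $\xi=(\delta\,1.1^{-N},0,0)$. Its orbit has norm at least $\delta$ at some time $L$ with $1\le L\le N$. Hence, for some $v^*$ and absolute constants $c,C$,
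$$\|\tilde\theta-\theta^*\|_\infty\le C\,1.1^{-N},\qquad|\Phi^L(\tilde\theta)_{v^*}-\theta^*_{v^*}|\ge c.\tag{11}$$

*Step 2: the observed laws.* Let $\theta^0$ be either $\theta^*$ or $\tilde\theta$, and put $\theta^j=\Phi^j(\theta^0)$. Set $Z_{L+1}=v^*$, and draw $Z_j$ from $b(\cdot\mid Z_{j+1})$ for $j=L,\dots,1$. Let $Z_0={?}$ with probability $1/2$, and otherwise let $Z_0$ be a bit with mean $\theta^0_{Z_1}$.

Independently, draw fair bits $B_0,\dots,B_{L-1}$, and set $B_L=0$. Write $\oplus$ for addition modulo two, with ${?}\oplus B={?}$. Define the data as follows.

- For $0\le j\le L$, put $O_{2j+1}=Z_j\oplus B_j$.
- For $0\le j<L$, put $R_{2j+4}=B_j$. The value at this visit, if observed, is a fresh fair bit.
- Every other visit is an independent fair bit observed with probability $1/2$.

Both observed laws are positive. They differ only in the conditional law of $O_1$ given the other observations. Their total variation distance is therefore at most $\|\tilde\theta-\theta^*\|_\infty$.

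*Step 3: membership in $\mathcal M(0)$.* Apply Lemma 1 with $\alpha=0$, and put $A_j=Y_{2j+1}\oplus B_j$. We prove the following two statements about $P_{2j}$ by induction on $j=1,\dots,L+1$.

- The coordinates of $Y_{\le2j}$ other than $Y_{2j-1}$ are independent fair bits, jointly independent of the remaining variables.
- Given $O_{>2j}$, the bit $A_{j-1}$ has mean $\theta^{j-1}_{Z_j}$.

For $j=1$, both follow from the construction, with $\pi_1=\pi_2=1/2$. Assume they hold at some $j\le L$.

Consider visit $2j+1$. The vector $O_{>2j+1}$ determines $B_{j-1}$, $B_j$ and $v=Z_{j+1}$. Given this vector, $(A_{j-1},Z_j)$ has law $\theta^{j-1}_o(u)b(o\mid v)$. The operation $\mathcal T_0$ commutes with exchanging the labels $0$ and $1$. Hence, under $P_{2j+1}$, the pair $(A_{j-1},A_j)$ has conditional law $J=J_{\theta^{j-1}}(\cdot,\cdot\mid v)$.

The response probability at this visit is a function of $(A_{j-1},Z_{j+1})$. It therefore depends only on $Y_{2j-1}$, $R_{2j+2}$, $O_{2j+3}$ and $R_{2j+6}$, all of which are within five visits.

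Next consider visit $2j+2$. Its two observed values are equally likely given all other variables. So $\mathcal T_0$ replaces $O_{2j+2}$ by an independent fair bit and preserves the joint law of the rest. The response probability is
$$\frac{J(Y_{2j-1}\oplus1,\ A_j)}{J(0,A_j)+J(1,A_j)},$$
which again involves only earlier outcomes and later observations within five visits.

The bit $B_{j-1}=R_{2j+2}$ is fair and independent of $(A_{j-1},A_j,O_{>2j+2})$. Therefore $Y_{2j-1}=A_{j-1}\oplus B_{j-1}$ is fair and independent of $(A_j,O_{>2j+2})$. Finally, $A_j$ has conditional mean $\Phi(\theta^{j-1})_v=\theta^j_v$. This completes the induction.

It follows that the outcomes are independent. All are fair except $Y_{2L+1}=A_L$, whose mean is $\theta^L_{v^*}$, and $2L+1\le K-m-1$. Both laws thus belong to $\mathcal M(0)$ when $m\ge5$.

For $j\ge1$ we have $b(1\mid v)\le\theta^j_v\le1-b(0\mid v)$, while $\theta^0$ lies in a fixed compact subset of $(0,1)^3$. Both laws are therefore $\epsilon$-positive for an absolute $\epsilon$. The two displayed bounds in the theorem now follow from (11), after enlarging $C$.

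*Step 4: estimation.* By Le Cam's two-point inequality, the mean absolute errors of any estimator under the two laws sum to at least $c(1-n\|p-p'\|_{\rm TV})$. For the stated $n$, this is at least $c/2$. ∎
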